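\documentclass{amsart}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfntn}[thrm]{Definition}
\newtheorem{rmrk}[thrm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Second order systems and one energy identity]{Initial-boundary value problems for second order hyperbolic systems by one energy identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kreiss, Ortiz and Petersson gave a theory of well-posedness for second order hyperbolic systems in a halfspace which allows for surface and glancing waves. We derive their estimates from a single integration by parts in the Laplace and Fourier transformed equation. This has several advantages: 1) No first order system and no symmetrizer is needed. 2) All frequencies are treated at once, without expansions about generalized eigenvalues. 3) The estimates for systems require no assumption on multiplicities. 4) Boundary stability turns out to follow from the estimate for homogeneous boundary data. We also give a short proof of their normal form.
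\end{abstract}

\maketitle

\section*{Introduction}

For first order hyperbolic systems, the symmetrizer of Kreiss \cite{K} turns a uniform estimate at the boundary into a full estimate of the solution. Second order systems often carry surface or glancing waves. Then the uniform estimate fails, although the problem may be well posed.

Kreiss, Ortiz and Petersson \cite{KOP} built a theory for this situation. It has three main conclusions, which we quote with the numbering of the arXiv version. For general systems, boundary estimates imply interior estimates (Theorem 1.4 and the discussion following Definition 1.5). For a single wave equation, four types of boundary conditions are classified, with sharp estimates (Theorems 2.8--2.10). Near a generalized eigenvalue, a system splits into scalar wave equations (Theorem 3.8). The proofs reduce to first order pseudo-differential systems, invoke \cite{K} away from the generalized eigenvalues, and expand close to them, using a series of inequalities for complex square roots.

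In this paper we prove all three conclusions. Every estimate comes from the identity obtained by testing the transformed equation with $su$, where $s$ is the Laplace variable. We use it in three ways: 1) Applied to the solution, it reduces interior estimates to boundary estimates. 2) Applied to $e^{-\kappa x}$, it gives all the lower bounds needed for the wave equation. 3) Applied with one suitably scaled absorbing boundary condition, it replaces the symmetrizer. As in the proofs of \cite{KOP}, the coefficients are constant. We do not address the extension to variable coefficients announced there.

Several ingredients are known. Testing with $su$ is the device of Bamberger and Ha Duong \cite{BH}. The comparison with an auxiliary boundary condition is due to Gu\`es, M\'etivier, Williams and Zumbrun \cite{GMWZ}, whose work on first order systems is the closest to ours. They need one boundary condition which is already known to be strongly stable; Lemma \ref{comparison} supplies one for second order systems in a few lines. Eller \cite{E} extended their method to characteristic boundaries and to estimates with loss of derivatives. He also bounds the Neumann and oblique derivative symbols by direct calculation, following \cite{CP} for the latter, and we test sharpness as he does. His interior estimates lose derivatives for both conditions, so they do not give the classification below. The first of the four boundary conditions was treated by mode analysis in \cite{KW} and by an energy method in \cite{KRSW}.

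Section \ref{s1} contains the definitions, the theorem for general systems and the energy identity. Section \ref{s2} deals with a single wave equation. In section \ref{s3} we prove the theorem for systems and the normal form. The routine passage between physical and transformed estimates is in the appendix.

\section{Initial-boundary value problems for second order systems}\label{s1}

\subsection{Well posed problems}\label{s11}
Write $x=x_1$ and $y=(x_2,\dots,x_r)$. Let $\Omega=\{x\ge0\}$ and $\Gamma=\{x=0\}$. We consider
\begin{align}
u_{tt}&=Au_{xx}+\sum_{j=2}^rB_ju_{x_jx_j}+F\quad\text{in }\Omega,\label{pde}\\
u_x&+C_0u_t+\sum_{j=2}^rC_ju_{x_j}=g\quad\text{on }\Gamma,\label{bc}
\end{align}
with zero initial data. The coefficients are constant complex $n\times n$ matrices, and $A,B_j$ are Hermitian and positive definite. The data $F,g$ are smooth, have compact support and vanish near $t=0$.

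Suppose that the homogeneous problem has a solution $e^{st+i\omega\cdot y}\varphi(x)$ with $\re s>0$ and $0\ne\varphi\in L^2$. Rescaling then gives solutions with arbitrarily fast exponential growth, and the problem is ill posed. As in \cite{KOP}, we exclude such \emph{eigenvalues} in the general theory. For the problems of section \ref{s2} we verify that there are none.

For $G=\Omega$ or $G=\Gamma$ we set
\[
[v]_{0,G}^2=\int_0^Te^{-2\eta t}\|v\|_{L^2(G)}^2dt,\qquad
[v]_{1,G}^2=\int_0^Te^{-2\eta t}\bigl(\|v\|_{H^1(G)}^2+\|v_t\|_{L^2(G)}^2\bigr)dt .
\]

\begin{dfntn}[\cite{KOP}]\label{def}
Consider the estimates
\begin{align}
[u]_{1,\Gamma}^2&\le K[g]_{0,\Gamma}^2&&(F=0),\label{SBS}\\
[u]_{0,\Gamma}^2&\le K\eta^{-\alpha}[g]_{0,\Gamma}^2&&(F=0),\label{BS}\\
\eta[u]_{1,\Gamma}^2+\eta^2[u]_{1,\Omega}^2&\le K\bigl(\eta[g]_{0,\Gamma}^2+[F]_{0,\Omega}^2\bigr),\label{SS}\\
[u]_{1,\Omega}^2+[u]_{0,\Gamma}^2&\le K\eta^{-\alpha}[F]_{0,\Omega}^2&&(g=0).\label{S}
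\end{align}
We say that one of them holds if there are $K,\alpha,\eta_0>0$ such that, for all data indicated, there is a solution with $e^{-\eta_0t}u\in H^2$ which satisfies it for all $\eta\ge\eta_0$ and $T>0$. The problem is \emph{Strongly Boundary Stable} if \eqref{SBS} holds, \emph{Boundary Stable} if \eqref{BS} holds, and \emph{Strongly Stable} if \eqref{SS} holds. It is \emph{Stable} if both \eqref{BS} and \eqref{S} hold, and \emph{Unstable} if \eqref{S} fails.
\end{dfntn}

We may always take $\eta_0\ge1$. In section \ref{s31} we shall prove

\begin{thrm}\label{main}
For the problem \eqref{pde}, \eqref{bc} the following statements hold.
\begin{enumerate}
\item[(i)] It is Strongly Boundary Stable if and only if it is Strongly Stable.
\item[(ii)] If it is Boundary Stable with exponent $\alpha$, then, for $F=0$,
\[
[u]_{0,\Omega}^2\le K\eta^{-\alpha-1}[g]_{0,\Gamma}^2 .
\]
\item[(iii)] The estimate \eqref{S} implies \eqref{BS}. Thus a problem which is not Boundary Stable is Unstable.
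\end{enumerate}
\end{thrm}

\begin{rmrk}
This contains \cite[Theorem 1.4]{KOP}. Parts (i) and (ii) give the interior counterparts of \eqref{SBS} and \eqref{BS}, respectively, and (iii) gives the assertion on ill-posedness. An energy estimate
$\|u\|_{H^1(\Omega)}^2+\|u_t\|_{L^2(\Omega)}^2\le K\int_0^t\|F\|_{L^2(\Omega)}^2$
for $g=0$ yields \eqref{S}, by integration against $e^{-2\eta t}$ and the trace inequality. Hence (iii) also gives \cite[Theorem 1.7]{KOP}, without its hypothesis of boundary stability.
\end{rmrk}

\subsection{The resolvent equation}\label{s12}
We Laplace transform in $t$ and Fourier transform in $y$, keeping the names of the functions. The dual variables are $s=\eta+i\xi$, $\eta>0$, and $\omega$. We put
\[
\rho=\sqrt{|s|^2+|\omega|^2},\qquad B=\sum_{j=2}^r\omega_j^2B_j,\qquad
\mu=-sC_0-i\sum_{j=2}^r\omega_jC_j .
\]
The problem becomes an ordinary differential equation for $u\in H^2(0,\infty)$,
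\begin{equation}\label{ode}
Pu:=(s^2+B)u-Au''=F,\qquad Lu:=u'(0)-\mu u(0)=g .
\end{equation}
From now on $K$ and $\delta$ denote positive constants which are independent of $s$, $\omega$ and the data and may change from line to line. For example, $|\mu|\le K\rho$. The scalar products in $\mathbb C^n$ and $L^2(0,\infty)$ are $\langle\cdot,\cdot\rangle$ and $(\cdot,\cdot)$, both linear in the first argument. The energy
\[
E(u)=|s|^2\|u\|^2+(Bu,u)+(Au',u')
\]
is uniformly equivalent to $\rho^2\|u\|^2+\|u'\|^2$. Since $|u(0)|^2\le2\|u\|\,\|u'\|$,
\begin{equation}\label{trace}
\rho|u(0)|^2\le\rho^2\|u\|^2+\|u'\|^2\le KE(u).
\end{equation}

\begin{lmm}\label{energy}
Every $u\in H^2(0,\infty)$ satisfies
\begin{equation}\label{id}
\eta E(u)=\re\Bigl(\bar s\,(Pu,u)-\bar s\,\langle Au'(0),u(0)\rangle\Bigr).
\end{equation}
In particular, the solutions of \eqref{ode} satisfy
\begin{equation}\label{interior}
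\eta E(u)\le K\bigl(\eta^{-1}\|F\|^2+|g|^2+\rho^2|u(0)|^2\bigr).
\end{equation}
\end{lmm}

\begin{proof}
Integration by parts gives
\[
(Pu,u)-\langle Au'(0),u(0)\rangle=s^2\|u\|^2+(Bu,u)+(Au',u').
\]
Multiply by $\bar s$ and take real parts. This is \eqref{id}. For \eqref{interior}, use
$|s|\,\|F\|\,\|u\|\le\frac\eta2E(u)+\frac1{2\eta}\|F\|^2$ and $|u'(0)|\le K\rho|u(0)|+|g|$.
\end{proof}

With the usual absorbing condition $Aw'(0)=sw(0)$, the boundary term in \eqref{id} controls only $|s|\,|w(0)|$. This is too little when $|\omega|\gg|s|$. We therefore keep the argument of $s$ but change its modulus to $\rho$.

\begin{lmm}\label{comparison}
Let $\lambda=\rho s/|s|$. For every $F\in L^2(0,\infty)$ and $h\in\mathbb C^n$ the problem
\begin{equation}\label{aux}
Pw=F,\qquad Aw'(0)-\lambda w(0)=h
\end{equation}
has a unique solution $w\in H^2(0,\infty)$. If $h=0$, then
\begin{equation}\label{auxest}
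\rho^2|w(0)|^2+|w'(0)|^2\le K\eta^{-1}\|F\|^2 .
\end{equation}
\end{lmm}

\begin{proof}
The weak form of \eqref{aux} is $Q(w,\varphi)=(F,\varphi)-\langle h,\varphi(0)\rangle$ for all $\varphi\in H^1$, where
\[
Q(w,\varphi)=((s^2+B)w,\varphi)+(Aw',\varphi')+\lambda\langle w(0),\varphi(0)\rangle .
\]
As in \eqref{id}, $\re\bar sQ(w,w)=\eta E(w)+|s|\rho|w(0)|^2$. So $\bar sQ$ is coercive and the Lax--Milgram lemma gives a unique solution. By the equation it lies in $H^2$. If $h=0$, then
\[
\eta E(w)+|s|\rho|w(0)|^2\le|s|\,\|F\|\,\|w\| .
\]
The first term gives $\rho\|w\|\le K\|F\|/\eta$. The second then gives
$\rho^2|w(0)|^2\le\rho\|F\|\,\|w\|\le K\|F\|^2/\eta$. Finally, $|Aw'(0)|=\rho|w(0)|$.
\end{proof}

The operator $(P,L):H^2\to L^2\times\mathbb C^n$ differs from the isomorphism \eqref{aux} by an operator of finite rank, so it has index zero. In the absence of eigenvalues it is therefore invertible. Its inverse is continuous in $(s,\omega)$ and holomorphic in $s$. By the appendix, \eqref{SBS}--\eqref{S} are equivalent, in this order, to the following estimates for \eqref{ode}, valid for all $\xi,\omega$ and $\eta\ge\eta_0\ge1$:
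\begin{align}
\rho^2|u(0)|^2&\le K|g|^2&&(F=0),\label{sbs}\\
|u(0)|^2&\le K\eta^{-\alpha}|g|^2&&(F=0),\label{bs}\\
\eta\rho^2|u(0)|^2+\eta^2E(u)&\le K\bigl(\eta|g|^2+\|F\|^2\bigr),\label{ss}\\
E(u)&\le K\eta^{-\alpha}\|F\|^2&&(g=0).\label{s}
\end{align}
In \eqref{s} the boundary term has been dropped, because of \eqref{trace}.

\section{A single wave equation}\label{s2}

\subsection{The boundary symbol}
Consider $u_{tt}=u_{xx}+u_{yy}+F$ in the halfplane $x\ge0$, with one of the four boundary conditions of \cite{KOP}. Here $a$ and $b$ are real.
\[
\begin{array}{llll}
1)&u_t=au_x+bu_y+g,&a>0,\ |b|<1,&\mu=(s-ib\omega)/a,\\
2)&u_x=ibu_y+g,&0<|b|<1,&\mu=-b\omega,\\
3)&u_x=g,&b=0,&\mu=0,\\
4)&u_x=bu_y+g,&b\ne0,&\mu=ib\omega.
\end{array}
\]
In case 1) we write $g$ for $-g/a$ from now on, so that \eqref{ode} applies. Now $E(u)=\rho^2\|u\|^2+\|u'\|^2$. Since $\eta>0$, the number $s^2+\omega^2$ does not lie on $(-\infty,0]$, and we can define
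\[
\kappa=p+iq=\sqrt{s^2+\omega^2},\quad p>0,\qquad \Delta=\kappa+\mu .
\]
Clearly $p\le|\kappa|\le\rho$ and $pq=\eta\xi$. The $L^2$ solutions of $Pu=0$ are the multiples of $\phi=e^{-\kappa x}$, and
\[
L\phi=-\Delta,\qquad \|\phi\|^2=\frac1{2p},\qquad E(\phi)=\frac{\rho^2+|\kappa|^2}{2p}.
\]

In cases 2) and 3) we insert $u'(0)=-b\omega u(0)+g$ into \eqref{id}. The resulting term $\eta b\omega|u(0)|^2$ is at most $|b|\eta E(u)$, by \eqref{trace}. Hence
\begin{equation}\label{en23}
(1-|b|)\,\eta E(u)\le|s|\bigl(\|F\|\,\|u\|+|g|\,|u(0)|\bigr).
\end{equation}

\begin{lmm}\label{symbol}
We have $p\ge\eta$, and
\[
1)\ \ |\Delta|\ge\delta\rho,\qquad\quad 2),3)\ \ p|\Delta|\ge\delta\eta\rho,\qquad\quad 4)\ \ |\Delta|\ge p .
\]
In particular, none of the four problems has an eigenvalue.
\end{lmm}

\begin{proof}
For $u=\phi$ the identity \eqref{id} reads
\begin{equation}\label{key}
\re(\bar s\kappa)=\frac{\eta}{2p}\bigl(\rho^2+|\kappa|^2\bigr).
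\end{equation}
The left side is at most $\rho|\kappa|$ and the right side is at least $\eta\rho|\kappa|/p$. Thus $p\ge\eta$.

In case 4), $\re\Delta=p$. In cases 2) and 3), \eqref{en23} with $u=\phi$ gives $(1-|b|)\eta\rho^2/(2p)\le\rho|\Delta|$. In case 1), by \eqref{key} and $q=\eta\xi/p$,
\[
a\re(\bar\mu\kappa)=\re(\bar s\kappa)-b\omega q\ge\frac\eta{2p}\bigl(\rho^2-2b\omega\xi\bigr)\ge0 .
\]
Therefore $|\Delta|^2\ge|s^2+\omega^2|+|\mu|^2$. The right side is continuous on $\mathbb C\times\mathbb R$ and homogeneous of degree two. It vanishes only at the origin, because $\mu=0$ implies $s^2+\omega^2=(1-b^2)\omega^2$. So it is at least $\delta^2\rho^2$.
\end{proof}

\subsection{Estimates for inhomogeneous boundary data}
The next theorem comprises Theorems 2.8 and 2.9 of \cite{KOP}.

\begin{thrm}\label{scalar1}
For $F=0$ the unique solution is $u=-(g/\Delta)e^{-\kappa x}$. For all $\eta>0$, $\xi$ and $\omega$ we have, up to a constant factor, the upper bounds
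\[
\begin{array}{c|c|c}
&\ |u(0)|^2/|g|^2\ &\ \|u\|^2/|g|^2\ \\ \hline
1)&\rho^{-2}&\eta^{-1}\rho^{-2}\\
2)&\eta^{-2}&\eta^{-2}\rho^{-1}\\
3)&(\eta\rho)^{-1}&(\eta\rho)^{-3/2}\\
4)&\eta^{-2}&\eta^{-3}
\end{array}
\]
The first row is valid in all four cases away from the generalized eigenvalues, that is, on any set where $|\Delta|\ge\delta\rho$. Problem 1) is Strongly Boundary Stable and the others are Boundary Stable. The bounds are sharp: for each fixed $\eta$ they are attained, up to a constant factor, at frequencies with arbitrarily large $\rho$.
\end{thrm}

\begin{proof}
The two quotients are exactly $1/|\Delta|^2$ and $1/(2p|\Delta|^2)$. Rows 1) and 4) follow at once from Lemma \ref{symbol}. In case 2), $p\le\rho$ gives $|\Delta|\ge\delta\eta$. In case 3), $p\le|\Delta|$ gives $|\Delta|^2\ge\delta\eta\rho$. Multiplying these bounds for $|\Delta|$ by $p|\Delta|\ge\delta\eta\rho$ gives the second column. Since $\rho\ge\eta$, \eqref{bs} holds with $\alpha=2$ in all cases, and \eqref{sbs} holds in case 1).

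It remains to prove sharpness. In case 1) take $\omega=0$, so that $p=\eta$ and $|\Delta|=(1+1/a)\rho$. In the other cases take $|\omega|\ge\eta$ and a real $\xi$ with $\xi^2=\omega^2-\mu^2$. Then $\rho\le K|\omega|$ and
\[
|\Delta|\,|\kappa-\mu|=|s^2+\xi^2|=\eta\,|\eta+2i\xi|\le2\eta\rho .
\]
In case 3) this gives $p^2\le|\Delta|^2\le2\eta\rho$, as required. In case 2) choose $b\omega>0$, and in case 4) choose $\xi b\omega<0$. The real part of $\kappa-\mu$ in the first case, and its imaginary part $q-b\omega$ in the second, then have modulus at least $|b\omega|$. Hence $|\Delta|\le K\eta$. We conclude by using $p\le\rho$ in case 2) and $p\le|\Delta|$ in case 4).
\end{proof}

The frequencies just chosen are those of the surface waves, the glancing waves and the oscillatory waves of \cite{KOP}. They are needed only to show sharpness.

\subsection{Estimates for homogeneous boundary data}
We now complete the classification; compare \cite[Theorem 2.10]{KOP}.

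\begin{thrm}\label{scalar2}
Problem 1) is Strongly Stable, problems 2) and 3) are Stable, and problem 4) is Unstable. For $g=0$, the second column of the table is also a sharp bound for $|u(0)|^2/\|F\|^2$. In cases 2) and 3) we have, for $g=0$,
\begin{equation}\label{stable23}
\rho^2\|u\|^2+\|u'\|^2\le\frac{\|F\|^2}{(1-|b|)^2\eta^2}.
\end{equation}
\end{thrm}

\begin{proof}
Since $e^{-\kappa x}Pu=-\bigl(e^{-\kappa x}(u'+\kappa u)\bigr)'$, integration gives
\begin{equation}\label{formula}
\Delta\,u(0)=\int_0^\infty e^{-\kappa x}F\,dx-g .
\end{equation}
For $g=0$ it follows that $|u(0)|^2\le\|F\|^2/(2p|\Delta|^2)$, with equality for $F=e^{-\bar\kappa x}$. This proves the assertion about the second column.

In case 1), \eqref{formula} and Lemma \ref{symbol} give $\rho^2|u(0)|^2\le K(|g|^2+\|F\|^2/\eta)$, and then \eqref{interior} gives \eqref{ss}. In cases 2) and 3), \eqref{en23} with $g=0$ and $|s|\,\|u\|\le E(u)^{1/2}$ gives \eqref{stable23}, which is \eqref{s} with $\alpha=2$. In case 4), take $g=0$, $F=e^{-\bar\kappa x}$ and the frequencies at which the table is sharp. By \eqref{trace},
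\[
E(u)\ge\rho|u(0)|^2\ge\delta\rho\,\eta^{-3}\|F\|^2 .
\]
Here $\eta$ is arbitrary but fixed and $\rho\to\infty$, so \eqref{s} fails.
\end{proof}

\section{Second order systems of hyperbolic equations}\label{s3}

\subsection{Estimates for general systems}\label{s31}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Setting $F=0$ in \eqref{ss} gives \eqref{sbs}. Conversely, assume \eqref{sbs}. Let $u$ solve \eqref{ode} and let $w$ solve \eqref{aux} with $h=0$. Then $P(u-w)=0$ and $L(u-w)=g-Lw$. By \eqref{sbs} and \eqref{auxest},
\[
\rho^2|u(0)|^2\le2\rho^2|w(0)|^2+K|g-Lw|^2\le K\bigl(|g|^2+\eta^{-1}\|F\|^2\bigr).
\]
Together with \eqref{interior}, this is \eqref{ss}.

(ii) Let $F=0$ and $g\ne0$. Then $u(0)\ne0$, for otherwise \eqref{id} would give $u=0$. The function $u(\tau x)$ solves the problem with frequencies $(\tau s,\tau\omega)$ and datum $\tau g$. Letting $\tau\to\infty$ in \eqref{bs} shows that $\alpha\le2$. Hence $\rho^{-2}\le\eta^{-\alpha}$ for $\eta\ge1$. Dividing \eqref{interior} by $\rho^2$, we find
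\[
\eta\|u\|^2\le K\bigl(\rho^{-2}|g|^2+|u(0)|^2\bigr)\le K\eta^{-\alpha}|g|^2 .
\]

(iii) Let $F=0$. We remove the boundary datum by the usual lifting $w=xe^{-\rho x}g$, for which
\[
w(0)=0,\qquad Lw=g,\qquad\|Pw\|^2\le K\rho|g|^2 .
\]
Now \eqref{s} applies to $u-w$, and by \eqref{trace}
\[
\rho|u(0)|^2\le KE(u-w)\le K\eta^{-\alpha}\rho|g|^2 .
\]
This is \eqref{bs}.
\end{proof}

\subsection{Reduction to scalar wave equations}
None of the estimates above used a normal form. We nevertheless prove \cite[Theorem 3.8]{KOP}, including the case of constant multiplicity, which is stated there without proof. The only tool is the Riesz projection \cite[Chapter II]{Kato}. Let
\[
H(s,\omega)=A^{-1/2}(s^2+B)A^{-1/2}.
\]
This matrix is homogeneous of degree two, and it is Hermitian for imaginary $s$. The function $z=A^{1/2}u$ satisfies $z''=Hz-A^{-1/2}F$.

\begin{thrm}\label{normal}
Let $\xi_0^2+|\omega_0|^2=1$. Assume that the eigenvalues of $H(i\xi,\omega)$ have constant multiplicities for $(\xi,\omega)$ near $(\xi_0,\omega_0)$; this holds if they are distinct at that point. Then, near $(i\xi_0,\omega_0)$, there is a smooth invertible matrix $S(s,\omega)$ such that $S^{-1}HS=\operatorname{diag}(\kappa_j^2)$, where
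\begin{equation}\label{expansion}
\kappa_j^2(s,\omega)=\kappa_j^2(i\xi,\omega)+(2i\xi\eta+\eta^2)\,\tilde a_j(s,\omega).
\end{equation}
The functions $\tilde a_j$ are smooth, and positive for $\eta=0$. Consequently, if $S$ and $\kappa_j^2$ are evaluated at $(s,\omega)/\rho$, the variables $U=S^{-1}A^{1/2}u$ and $V=U'/\rho$ satisfy the $2\times2$ systems
\[
\begin{pmatrix}U_j\\V_j\end{pmatrix}'
=\rho\begin{pmatrix}0&1\\ \kappa_j^2&0\end{pmatrix}\begin{pmatrix}U_j\\V_j\end{pmatrix}
-\frac1\rho\begin{pmatrix}0\\(S^{-1}A^{-1/2}F)_j\end{pmatrix}.
\]
\end{thrm}

\begin{proof}
Let $e_1,\dots,e_n$ be an orthonormal eigenbasis of $H(i\xi_0,\omega_0)$. Integrating over a small circle about the eigenvalue of $e_j$, define
\[
\Pi_j=\frac1{2\pi i}\oint(\zeta-H)^{-1}d\zeta,\qquad
\kappa_j^2=\frac{\operatorname{tr}H\Pi_j}{\operatorname{tr}\Pi_j},\qquad
\varphi_j=\Pi_je_j .
\]
These are smooth in $(s,\omega)$ and holomorphic in $s$. By assumption $H\Pi_j=\kappa_j^2\Pi_j$ for imaginary $s$, hence for all $s$ near $i\xi_0$ by the identity theorem. The matrix $S$ with columns $\varphi_j$ is unitary at $(i\xi_0,\omega_0)$. So it is invertible nearby, and it diagonalizes $H$.

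Take the scalar product of $H\varphi_j=\kappa_j^2\varphi_j$ with $\psi_j=\varphi_j(i\xi,\omega)$. Since $H(s,\omega)=H(i\xi,\omega)+(2i\xi\eta+\eta^2)A^{-1}$ and $H(i\xi,\omega)$ is Hermitian, we obtain \eqref{expansion} with
\[
\tilde a_j=\langle A^{-1}\varphi_j,\psi_j\rangle/\langle\varphi_j,\psi_j\rangle .
\]
For $\eta=0$ we have $\varphi_j=\psi_j$, so this number is positive.
\end{proof}

\begin{rmrk}
In \cite{KOP} the term $\eta^2$ does not appear in \eqref{expansion}. If $\xi_0\ne0$, it can be absorbed by multiplying $\tilde a_j$ by $1+\eta/(2i\xi)$. This gives their formula, with a coefficient which is positive up to ${\mathcal O}(\eta)$. If $\xi_0=0$, the term must be kept, as the case $n=1$ shows.
\end{rmrk}

\setcounter{thrm}{0}
\renewcommand{\thethrm}{A.\arabic{thrm}}
\section*{Appendix}
We record the standard passage between the two kinds of estimates. Let $d$ denote one of the data $g$ or $F$ of section \ref{s11}, regarded as a function of $(y,t)$ with values in $X=\mathbb C^n$ or $X=L^2(0,\infty)$. Its Laplace and Fourier transform is denoted by $\hat d$.

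\begin{lmm}
Let $R(s,\omega)$ be a bounded operator from $X$ to a Hilbert space, continuous in $(s,\omega)$ and holomorphic in $s$ for $\eta>0$. Let $\beta\ge0$ and $\eta_0>0$. The following are equivalent.
\begin{enumerate}
\item[(a)] $|R(s,\omega)|^2\le K\eta^{-\beta}$ for all $\xi,\omega$ and $\eta\ge\eta_0$.
\item[(b)] For every $d$, $R\hat d$ is the transform of a function $v$ which vanishes for $t<0$ and satisfies, for all $T>0$ and $\eta\ge\eta_0$,
\[
\int_0^Te^{-2\eta t}\|v\|_{L^2_y}^2dt\le K\eta^{-\beta}\int_0^Te^{-2\eta t}\|d\|_{L^2_y}^2dt .
\]
\end{enumerate}
\end{lmm}

\begin{proof}
Assume (a). By the Paley--Wiener theorem, the transforms of the functions in $e^{\eta_0t}L^2$ which vanish for $t<0$ are exactly the holomorphic functions in $\eta>\eta_0$ with uniformly bounded $L^2$ norms on vertical lines. Multiplication by $R$ preserves this class. Parseval's relation gives the estimate with $T=\infty$, for every $d$ whose transform lies in the class. The map $d\mapsto v$ commutes with time shifts. Hence setting $d=0$ for $t>T$ does not change $v$ for $t<T$, and (b) follows.

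Assume (b), fix $\eta$ and let $T\to\infty$. Parseval's relation gives
\[
\iint|R\hat d|^2d\xi\,d\omega\le K\eta^{-\beta}\iint|\hat d|^2d\xi\,d\omega .
\]
A time shift multiplies both sides by the same constant, so $d$ need not be supported in $t>0$. The transforms of such $d$ are dense in $L^2(d\xi\,d\omega;X)$, and by Fatou's lemma the inequality extends to that space. Apply it to a fixed vector times the characteristic function of a small ball. Continuity of $R$ gives (a).
\end{proof}

We apply the lemma to $F$ and $g$ separately. Here $R$ maps the datum of \eqref{ode} to one of
\[
u(0),\qquad \bigl(u(0),su(0),\omega u(0)\bigr),\qquad u,\qquad (u,su,\omega u,u').
\]
Since $\rho^2\le1+\rho^2\le2\rho^2$ for $\eta\ge1$, we obtain the equivalences in section \ref{s12} and the physical form of Theorem \ref{main}(ii).

Finally, each of \eqref{sbs}--\eqref{s}, together with \eqref{interior} and the differential equation, bounds the $H^2$ norm of $u$ by a power of $\rho$ times the data. The transformed data decay faster than every power of $\rho$. So the inverse transform of $u$ is a solution in the class required by Definition \ref{def}.

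\end{document}
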